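\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\nin}{\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\OX}{{\mathcal O}_X}
\newcommand{\EE}{\widehat{\mathcal E}}
\newcommand{\Kt}{\widehat{K}\langle t\rangle}
\newcommand{\dd}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\an}{{\rm an}}
\newcommand{\simto}{\buildrel\sim\over\longrightarrow}
\begin{document}
\title[Kontsevich's formula]
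{A short proof of Kontsevich's formula\\ for vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A theorem of Sabbah and Saito, conjectured by Kontsevich, expresses the
vanishing cohomology of a regular function with coefficients in a local
system, together with its monodromy, by means of a formal twisted de Rham
complex. We give a short proof in which formal series occur only in the
Zariski topology. We construct a canonical morphism from the twisted
connection to the module of Laurent series with coefficients in the
vanishing cycle $\D$-module, and show by an elementary finiteness argument
that it induces a quasi-isomorphism of de Rham complexes. The proof extends
to regular holonomic coefficients.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bs\nin
Fix a regular function $f$ on a smooth complex algebraic variety $X$, and
put $X_c:=f^{-1}(c)$ for $c\in\C$. Let $(\M,\nabla)$ be an algebraic vector
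bundle with an integrable connection which is regular at infinity [De1], and
let $L$ be the local system of its horizontal sections on $X^{\an}$. We write
$\varphi_{f-c}L$ for the complex of vanishing cycles on $X_c^{\an}$ and $T_c$
for its monodromy [De2].
\sk
Put $\widehat K:=\C((u))$, and let $\Kt$ be the ring obtained by adjoining an
element $t$ with $[t,g]=u^2\,dg/du$ for $g\in\widehat K$. Thus $\dt:=u^{-1}$
satisfies $[\dt,t]=1$. We denote by $\M((u))^f$ the sheaf $\M[[u]][u^{-1}]$
with the following commuting actions of vector fields $\xi$ and of $t$:
$$\xi(mu^j)=(\nabla_{\xi}m)u^j-(\xi f)mu^{j-1},\qquad
t(mu^j)=fmu^j+jmu^{j+1}.\leqno(0.1)$$
Its de Rham complex $\DR(\M((u))^f)$, placed in degrees $0,\dots,\dim X$, is
a complex of $\Kt$-modules with differential $\nabla-u^{-1}df\wedge$.
If $T$ is an automorphism of a finite dimensional vector space $H$, let
$\EE(H,T)_c$ be the $\Kt$-module $H((u))$ with
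$$t(vu^j)=c\,vu^j+\Bigl(j-\frac{\log T}{2\pi i}\Bigr)v\,u^{j+1}.\leqno(0.2)$$
The logarithm is chosen so that the eigenvalues of $(\log T)/2\pi i$ have
real part in $[0,1)$. Our aim is a simple proof of the following theorem,
which was conjectured by Kontsevich and proved by Sabbah [Sab] and by Sabbah
and Saito [SaSa, Theorem~1].

\ms\nin
{\bf Theorem~1.} {\it For every $k\in\Z$ there is a canonical
$\Kt$-linear isomorphism}
$$H^k\bigl(X,\DR(\M((u))^f)\bigr)\simto\bigoplus_{c\in\C}
\EE\bigl(H^{k-1}(X_c^{\an},\varphi_{f-c}L),T_c\bigr)_c.$$

The proofs in [Sab] and [SaSa] pass through the analytic twisted complex. In
[SaSa] this complex is computed locally by means of Gauss-Manin systems and a
bound on the torsion of Brieskorn modules [BaSa]. A filtered spectral
sequence globalizes the result. The analytic and algebraic complexes are
then compared by GAGA for Laurent series and by a calculation along the
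boundary of a compactification. Schefers [Sch] lifts the argument of [Sab] to
derived categories. Gunningham and Safronov [GS1, Section~5] obtain the
analytic statement as an isomorphism of perverse sheaves, using deformation
quantization modules and the microlocal $V$-filtration. For the passage to
algebraic varieties they rely in [GS2] on the comparison just described.
\sk
We dispose of the variable $u$ before leaving the Zariski topology, and before
taking any cohomology. Let $\Phi_c$ be the algebraic $\D_X$-module of
vanishing cycles of $\M$ along $f=c$, see (1.2). It vanishes for all but
finitely many $c$. In (1.5) we give $\Phi_c((u))$ an action of $t$ modelled
on (0.2), and define a canonical morphism
$\sigma_c:\M((u))^f\to\Phi_c((u))$ which is linear over $\D_X$ and $\Kt$.

\ms\nin
{\bf Theorem~2.} {\it The $\sigma_c$ induce a quasi-isomorphism of complexes
of Zariski sheaves of $\Kt$-modules}
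$$\DR(\M((u))^f)\longrightarrow\bigoplus_{c\in\C}\DR(\Phi_c)((u)).$$

Theorem~1 follows by taking cohomology. No vanishing cycles at infinity can
appear, since the only sheaves which are ever analytified are the $\Phi_c$,
and these are regular holonomic modules on $X$ itself.
\sk
Theorem~2 rests on two finiteness statements. Let $V$ be the
Kashiwara-Malgrange filtration along $t=0$ on
$\B:=\M[u^{-1}]\subset\M((u))^f$, so that $\Phi_0=\Gr_V^0\B$. The first
statement is essentially due to Kashiwara [Kas1], and we include a proof by
his method.

\ms\nin
{\bf Proposition~1.} {\it On a Zariski neighborhood of $X_0$, the sheaf
$V^0\B$ is coherent over $\D_X$.}

\ms
The second says that de Rham cohomology does not distinguish between two ways
of completing a finitely generated module.

\ms\nin
{\bf Proposition~2.} {\it Let $U$ be a smooth affine variety with \'etale
coordinates $x_1,\dots,x_n$, and let $A$ and $D$ be its rings of functions
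and of differential operators. Let $N$ be a finitely generated $D[u]$-module
without $u$-torsion. Then the natural map
$$A[[u]]\otimes_{A[u]}N\longrightarrow\widehat N:=\varprojlim_r N/u^rN$$
induces a quasi-isomorphism of de Rham complexes.}

\ms
We apply this to $N=\sum_{j\ges0}u^jV^0\B$. After inverting $u$, the source
becomes $\M((u))^f$ and the target becomes $\Phi_0((u))$, and this is the
whole argument. Besides basic facts on $\D$-modules and resolution of
singularities, it uses two classical theorems, stated in (1.2). They are the
theorem of Kashiwara and Malgrange, which the earlier proofs also use, and the
comparison of algebraic and analytic de Rham cohomology for regular holonomic
modules. Neither involves a completion. No result of [Sab], [SaSa], [Sch] or
[GS1] is used. In particular the local analytic statement
[SaSa, Theorem~2] is not needed, and we do not reprove it.
\sk
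Several ingredients have a history. The module $N$ is a step of Saito's
microlocal $V$-filtration [Sai], and in the use of this filtration our proof
is closest to [GS1]. The relation between the twisted complex and vanishing
cycles at the graded level goes back to Kapranov [Kap]. The splitting in (1.4)
is the classical formal reduction of a nonresonant regular singularity;
a splitting of this kind is applied to Gauss-Manin systems in [SaSa]. That a
de Rham complex is computed by a finite step of a good filtration is also
classical, and is recalled in [SaSa, (2.1)]. Our contribution is to apply
these last two facts to $N$ itself, over $D[u]$ and in the Zariski topology.
\sk
The same proof gives the global part of [SaSa, Theorem~3].

\ms\nin
{\bf Theorem~3.} {\it Theorems~$1$ and $2$ hold for any bounded complex $\M$
of algebraic regular holonomic $\D_X$-modules, provided that $\M((u))^f$ is
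replaced by $\OX((u))^f\otimes_{\OX}\M$, and $L$ by $\DR(\M^{\an})$.}

\ms
Section~1 constructs the morphisms $\sigma_c$, Section~2 proves
Propositions~1 and 2, and Section~3 deduces Theorems~2 and 1. Section~4, which
is not needed for the main theorem, proves Theorem~3.

\ms\nin
{\bf Notation.} Sheaves are taken in the Zariski topology unless marked with
$^{\an}$, and $\D$-modules are left modules. De Rham complexes are never
shifted. For a sheaf $\F$ of vector spaces we put $\F((u)):=\F[[u]][u^{-1}]$.
Since $X$ is Noetherian, $\Gamma(U,\F((u)))=\Gamma(U,\F)((u))$ for every open
set $U$. The direct image of $\D$-modules by a morphism $\pi$ is denoted by
$\pi_+$.

\bs\bs
\centerline{\bf 1. The morphism to vanishing cycles}
\bs\nin
In this section we recall the two classical theorems and construct
$\sigma_c$. Here $\M$ may be any algebraic regular holonomic $\D_X$-module.

\ms\nin
{\bf 1.1.~The graph embedding.} Formulas (0.1) define actions of $\D_X$ and
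$t$ on
$$\B:=\M[u^{-1}]\ \subset\ \G:=\M[u,u^{-1}].$$
With $\dt=u^{-1}$, the module $\B$ is the direct image of $\M$ by the graph
embedding $X\to X\times{\mathbf A}^1$ of $f$. Put $\theta:=\dt t$. The
operators $t$, $u$, $\theta$ on $\G$ are $\D_X$-linear, and
$$\theta(mu^j)=fmu^{j-1}+jmu^j,\qquad
\theta u=u(\theta+1),\qquad\theta t=t(\theta+1).\leqno(1.1.1)$$
On $\B$, the operator $t-f$ is locally nilpotent and commutes with $f$.

\ms\nin
{\bf 1.2.~Two classical theorems.} Put
$\Lambda:=\{\alpha\in\C\mid-1<{\rm Re}\,\alpha\les0\}$, and let
$\D_X[t,\theta]$ be the ring generated by $\D_X$, $t$ and $\theta$.

\ms\nin
(A) (Kashiwara [Kas2], Malgrange [Mal]; see also [MaMe].) {\it There is a
unique exhaustive decreasing filtration $(V^j\B)_{j\in\Z}$ by quasi-coherent,
locally finitely generated $\D_X[t,\theta]$-submodules such that
$tV^j\B\subset V^{j+1}\B$, with equality for $j\gg0$, such that
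$\dt V^j\B\subset V^{j-1}\B$, and such that
$$b(\theta-j)\,\Gr_V^j\B=0\quad(j\in\Z)$$
for some nonzero polynomial $b$ with roots in $\Lambda$. Each $V^j\B$ is an
exact functor of $\M$. The $\D_X$-module $\Phi:=\Gr_V^0\B$ is regular
holonomic and supported on $X_0$, and there is a canonical isomorphism
$$\DR(\Phi^{\an})\cong\varphi_f\DR(\M^{\an})[-1]\leqno(1.2.1)$$
under which the monodromy is $\exp(-2\pi i\theta)$.}

\ms
Regularity is meant in the algebraic sense, which includes regularity at
infinity. This is covered by the cited theorem. Indeed, if $\overline X$ is a
smooth compactification of $X$, the direct image of $\B$ on
$\overline X\times{\mathbf A}^1$ is regular holonomic. Its $\Gr_V^0$ is
therefore a regular holonomic module on $\overline X$, and it extends $\Phi$.

\ms\nin
(B) (See [Bo, Ch.~VIII], or [HTT, Theorem~7.1.1] for the map to a point.)
{\it For any algebraic regular holonomic $\D_X$-module $\F$, the natural maps
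$$H^k(X,\DR(\F))\to H^k(X^{\an},\DR(\F^{\an}))$$
are bijective.}

\ms
We write $\Phi_c$ for the module $\Phi$ attached to $f-c$. By generic
smoothness of $f$ on the strata of an algebraic Whitney stratification adapted
to $\DR(\M^{\an})$, the complex $\varphi_{f-c}\DR(\M^{\an})$ vanishes for all
but finitely many $c$. (For a vector bundle, only critical values of $f$ can
occur.) A holonomic module with acyclic analytic de Rham complex is zero, so
the set $\Sigma:=\{c\mid\Phi_c\ne0\}$ is finite by (1.2.1).

\ms\nin
{\bf 1.3.~The lattice.} Put
$$\N:=\sum_{j\ges0}u^j\,V^0\B\ \subset\ \G.$$
This is a quasi-coherent $\D_X[u]$-submodule without $u$-torsion, and it is
stable under $\theta$ by (1.1.1). We claim that
$$\N[u^{-1}]=\G,\qquad\Phi\simto\N/u\N,\leqno(1.3.1)$$
where the second map is induced by the inclusion $V^0\B\subset\N$.
\sk
For $j\les0$, the eigenvalues of $t\dt$ on $\Gr_V^j\B$ and of $\dt t$ on
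$\Gr_V^{j-1}\B$ lie in $\Lambda+j-1$, which does not contain $0$. Hence
$$\dt:\Gr_V^j\B\simto\Gr_V^{j-1}\B\qquad(j\les0).\leqno(1.3.2)$$
Surjectivity in (1.3.2) gives $\B=\sum_{j\ges0}\dt^jV^0\B$, and so
$\N[u^{-1}]=\G$.
\sk
Since $\N=V^0\B+u\N$, it remains to show that $V^0\B\cap u\N=V^1\B$. We have
$V^1\B=u\,\dt V^1\B\subset u\N$. Conversely, suppose that $v\in V^0\B$ equals
$\sum_{j=1}^ru^jv_j$ with $v_j\in V^0\B$. Then
$\dt^rv=\sum_j\dt^{r-j}v_j\in V^{1-r}\B$. So the class of $v$ in $\Gr_V^0\B$
is killed by $\dt^r:\Gr_V^0\B\to\Gr_V^{-r}\B$, and it is zero by (1.3.2).
This proves (1.3.1).

\ms\nin
{\bf 1.4.~Splitting the completion.} By (1.1.1) and (1.3.1), the operator
$b(\theta-j)$ kills $u^j\N/u^{j+1}\N$. For $j\ges1$ the polynomials $b(s)$ and
$b(s-j)$ are coprime. Thus, for any $r\ges1$, the operator $b(\theta)$ is
bijective on $u\N/u^r\N$ and zero on $\N/u\N=\Phi$. By the snake lemma, its
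kernel on $\N/u^r\N$ projects isomorphically onto $\Phi$.
\sk
The inverse is a $\D_X[\theta]$-linear map $\Phi\to\N/u^r\N$. It is the only
$\theta$-linear section of the projection, so it is independent of $b$ and
compatible with change of $r$. Its $\C[u]$-linear extension
$\Phi[u]/u^r\Phi[u]\to\N/u^r\N$ is bijective on the $u$-adic graded pieces,
hence bijective. In the limit we get a canonical $\D_X$-linear and
$\C[[u]]$-linear isomorphism
$$\widehat{\N}:=\varprojlim_r\N/u^r\N\ \cong\ \Phi[[u]].\leqno(1.4.1)$$
By (1.1.1), the operator $\theta$ on the left corresponds to
$vu^j\mapsto((\theta+j)v)u^j$ on the right.

\ms\nin
{\bf 1.5.~Definition of $\sigma_c$.} Since $\widehat{\N}$ is an
$\OX[[u]]$-module, there is a natural map
$$\OX[[u]]\otimes_{\OX[u]}\N\longrightarrow\widehat{\N}=\Phi[[u]].
\leqno(1.5.1)$$
Vector fields and $\theta$ act on the source by the Leibniz rule, with
$\theta$ acting on $\OX[[u]]$ as $u\,d/du$. The map commutes with these
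actions, because modulo each $u^r$ it is the identity of $\N/u^r\N$.
\sk
Now invert $u$. By (1.3.1) the source becomes $\OX((u))\otimes_{\OX}\M$ with
the actions (0.1). If $\M$ is a vector bundle, this is $\M((u))^f$. We obtain
a morphism $\sigma_0$ to $\Phi_0((u))$ which commutes with $\D_X$,
$\widehat K$ and $t=u\theta$.
\sk
Replacing $f$ by $f-c$ in (0.1) only replaces $t$ by $t-c$. So the same
construction gives, for each $c$, a morphism
$$\sigma_c:\OX((u))^f\otimes_{\OX}\M\longrightarrow\Phi_c((u))$$
which is linear over $\D_X$ and $\Kt$. Here $t$ acts on the target by
$$t(vu^j)=c\,vu^j+\bigl((\theta_c+j)v\bigr)u^{j+1},\leqno(1.5.2)$$
where $\theta_c$ is the endomorphism of $\Phi_c$ induced by $\dt(t-c)$. The
morphism $\sigma_c$ involves no choice. It is functorial in $\M$ and
compatible with restriction to open subsets.

\ms\nin
{\bf Example~1.6.} Take $X={\mathbf A}^1$, $f=x^2$, $\M=\OX$. Then $\N$ is
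generated over $\D_X[u]$ by $e:=u^{-1}$, and
$$xe=-\tfrac u2\,\dd_xe,\qquad\theta e=-\tfrac12\,e+\tfrac u4\,\dd_x^2e.$$
The class $\delta$ of $e$ generates $\Phi=\D_X/\D_Xx$, on which
$\theta=-\frac12$. The second relation gives
$\sigma_0(e)=\exp(u\dd_x^2/4)\,\delta$. On $H^1$ we therefore get
$$[g\,e\,dx]\longmapsto
\sum_{j\ges0}\frac{g^{(2j)}(0)}{4^j\,j!}\,u^j\,[\delta\,dx],$$
which is the asymptotic expansion of $(\pi u)^{-1/2}\int g\,e^{-x^2/u}dx$.

\bs\bs
\centerline{\bf 2. Two finiteness arguments}
\bs\nin
In this section we prove Propositions~1 and 2. The module $\M$ is again a
vector bundle.

\ms\nin
{\bf 2.1.~Proof of Proposition~1.} The question is local, so we may suppose
$X$ affine and connected. If $f=0$, then $V^0\B=\M$. Otherwise choose a
projective morphism $\pi:X'\to X$, with $X'$ smooth, which is an isomorphism
over $X\setminus X_0$ and such that $f':=f\circ\pi$ defines a divisor $X'_0$
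with simple normal crossing support. Let $\B'$ be the module of (1.1) for
$f'$ and $\M':=\pi^*\M$.
\sk
Near a point of $X'_0$ write $f'=hx_1^{e_1}\cdots x_n^{e_n}$, where $h$ is a
unit, $e_1>0$, and $x_1$ vanishes at the point. Then $x_1\dd_{x_1}f'$ is $f'$
times a unit near this point. So there is a vector field $\xi$ with
$\xi f'=f'$. The points of $X'$ near which there is no such field form a
closed set disjoint from $X'_0$. Its image is closed and disjoint from $X_0$,
and we remove it from $X$. For $m\in\M'$ we now have, locally on $X'$,
$$tm=f'm,\qquad\theta m=f'mu^{-1}=\nabla_{\xi}m-\xi m\quad\hbox{in }\B'.
\leqno(2.1.1)$$
Hence the coherent $\D_{X'}$-submodule $\W':=\D_{X'}\M'$ of $\B'$ is stable
under $t$ and $\theta$. Outside $X'_0$ it equals $\B'$, since $\theta^jm$ is
$f'^{\,j}mu^{-j}$ plus terms of lower degree in $u^{-1}$.
\sk
The $\D_X$-module $\Hc^0\pi_+\W'$ is coherent because $\pi$ is proper
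[HTT, Theorem~2.5.1], and $t$, $\theta$ act on it by functoriality. It agrees
with $\B$ on $X\setminus X_0$, so restriction to this open set maps it to
$\B[f^{-1}]$. The image $\W$ has the following property:
\ms\nin
(2.1.2)\quad $\W\subset\B[f^{-1}]$ is $\D_X$-coherent, stable under $t$ and
$\theta$, and equal to $\B[f^{-1}]$ outside $X_0$.
\ms
Since $t-f$ is locally nilpotent, $t$ is bijective on $\B[f^{-1}]$. Each local
section of $\B[f^{-1}]/\W$ is killed by a power of $f$ and by a power of
$t-f$, hence by a power of $t$. Thus $\B[f^{-1}]$ is the increasing union of
the $t^{-r}\W$. These are isomorphic to $\W$ as $\D_X$-modules, and they are
stable under $t$ and $\theta$ by (1.1.1). The submodule
$V^0\B\subset\B\subset\B[f^{-1}]$ is finitely generated over
$\D_X[t,\theta]$, so it lies in some $t^{-r}\W$. It is therefore
$\D_X$-coherent.\qed

\ms\nin
{\bf 2.2.~Proof of Proposition~2.} Choose a finitely generated
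$A[u]$-submodule $N_0$ which generates $N$ over $D$. Put $N_p:=F_pD\cdot N_0$,
where $F$ is the filtration by order, so that $N_p=0$ for $p<0$. Each $N_p$ is
finitely generated over $A[u]$. Writing $\Omega^q:=\Gamma(U,\Omega_U^q)$, we
see that $\DR(N)$ is the union of the subcomplexes
$$P_p:=\bigl[\,N_p\to\Omega^1\otimes_AN_{p+1}\to\cdots\to
\Omega^n\otimes_AN_{p+n}\,\bigr].$$

Let $\zeta_i$ be the symbol of $\dd_{x_i}$. Then $\bigoplus_pP_p/P_{p-1}$ is
the Koszul complex of $\zeta_1,\dots,\zeta_n$ acting on
$\bigoplus_pN_p/N_{p-1}$, which is a finitely generated graded module over
the Noetherian ring $A[u][\zeta_1,\dots,\zeta_n]$. The cohomology of this
complex is finitely generated and killed by the $\zeta_i$, so it is nonzero
for only finitely many $p$. Consequently $P_p\to\DR(N)$ is a
quasi-isomorphism for all $p\gg0$.
\sk
For such a $p$, the cone $C$ of this map is acyclic and has no $u$-torsion.
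So every $C/u^rC$ is acyclic. The exact sequence
$$0\to\widehat C\to\prod_rC/u^rC\to\prod_rC/u^rC\to0,$$
whose last map is the identity minus the transition map, shows that the
completion $\widehat C$ is acyclic too. In other words,
$$\widehat{P_p}\longrightarrow\DR(\widehat N)\quad
\hbox{is a quasi-isomorphism for }p\gg0.\leqno(2.2.1)$$

Finally $\widehat{N_p}=A[[u]]\otimes_{A[u]}N_p$, since $N_p$ is finitely
generated over the Noetherian ring $A[u]$. Hence
$\varinjlim_p\widehat{P_p}=\DR(A[[u]]\otimes_{A[u]}N)$, and the proposition is
the inductive limit of (2.2.1).\qed

\bs\bs
\centerline{\bf 3. Proof of the main theorem}
\bs\nin
In this section we combine Propositions~1 and 2 to get Theorem~2, and then
take cohomology.

\ms\nin
{\bf 3.1.~Proof of Theorem~2.} We work near a point $x\in X$. Replacing $f$
by $f-f(x)$, we may suppose that $x\in X_0$. Let $U$ be an affine
neighborhood of $x$ with \'etale coordinates, on which $V^0\B$ is
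$\D_X$-coherent, and which does not meet $X_c$ for any
$c\in\Sigma\setminus\{0\}$. By Proposition~1 and the finiteness of $\Sigma$,
such $U$ form a basis of neighborhoods of $x$. On $U$ we have $\Phi_c=0$ for
all $c\ne0$.
\sk
The module $N:=\Gamma(U,\N)$ has no $u$-torsion. It is finitely generated
over $D[u]$, because it is generated over $\C[u]$ by $\Gamma(U,V^0\B)$. By
(1.4.1), $\widehat N=\Gamma(U,\Phi_0)[[u]]$. Apply Proposition~2 and invert
$u$. By the definition of $\sigma_0$, the result is that $\sigma_0$ induces a
quasi-isomorphism
$$\DR\bigl(A((u))^f\otimes_A\Gamma(U,\M)\bigr)\longrightarrow
\Gamma\bigl(U,\DR(\Phi_0)\bigr)((u)).$$
The inductive limit over $U$ is the stalk at $x$ of the morphism in
Theorem~2.\qed

\ms\nin
{\bf 3.2.~Proof of Theorem~1.} The functor $H\mapsto H((u))$ is exact on
vector spaces. For a quasi-coherent sheaf $\F$ and a finite affine covering
of an open set, it takes the \v Cech complex of $\F$ to that of $\F((u))$.
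By Cartan's criterion [Go, II.5.9.2], it follows that $\F((u))$ has no higher
cohomology on affine open sets. Computing with a finite affine covering of
$X$, we get
$$H^k\bigl(X,\DR(\Phi_c)((u))\bigr)=H^k\bigl(X,\DR(\Phi_c)\bigr)((u)).$$
By (B) and (1.2.1),
$$H^k\bigl(X,\DR(\Phi_c)\bigr)=H^k\bigl(X^{\an},\DR(\Phi_c^{\an})\bigr)
=H^{k-1}(X_c^{\an},\varphi_{f-c}L).$$
On this space $\theta_c$ has its eigenvalues in $\Lambda$, and
$\exp(-2\pi i\theta_c)=T_c$. Hence $\theta_c=-(\log T_c)/2\pi i$ for the
logarithm fixed in the introduction, and (1.5.2) becomes (0.2). Thus
$$H^k\bigl(X,\DR(\Phi_c)((u))\bigr)=
\EE\bigl(H^{k-1}(X_c^{\an},\varphi_{f-c}L),T_c\bigr)_c,$$
and Theorem~1 follows from Theorem~2. All the isomorphisms used are
canonical.\qed

\ms\nin
{\bf Remark~3.3.} If $X$ is affine, the acyclicity noted in (3.2) shows that
the left side of Theorem~1 is the cohomology of
$\Gamma(X,\Omega_X^{\bullet}\otimes\M)((u))$ with differential
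$\nabla-u^{-1}df\wedge$. This recovers Corollaries~1 and 2 of [SaSa].

\bs\bs
\centerline{\bf 4. Regular holonomic coefficients}
\bs\nin
In this section we prove Theorem~3. Local freeness of $\M$ was used only in
(2.1) and to identify $\OX((u))\otimes_{\OX}\M$ with $\M((u))$, so the task
is to extend Proposition~1.

\ms\nin
{\bf 4.1.~Proposition~1 for a regular holonomic module.} We may suppose $X$
affine. Since $V^0\B$ is an exact functor of $\M$, the assertion passes to
submodules and to extensions. So we may suppose $\M$ simple, with irreducible
support $Z$. If $Z\subset X_0$, Kashiwara's equivalence gives
$V^0\B={\rm Ker}\,t\cong\M$, which is coherent.
\sk
Otherwise, choose a smooth affine dense open set $Z^{\circ}\subset Z$,
disjoint from $X_0$, over which $\M$ comes from a vector bundle $\M^{\circ}$
with regular connection. Choose a projective morphism $\pi:X'\to X$ which
resolves $Z$, so that $Z^{\circ}$ is the complement in $X'$ of a divisor $E$
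with simple normal crossings. Let $\M'$ be the direct image of $\M^{\circ}$
on $X'$. Then $\M$ is a submodule of $\Hc^0\pi_+\M'$ [HTT, Theorem~3.4.2],
and we may replace $\M$ by the latter. Now $f$ acts bijectively on $\M$, and
$\B[f^{-1}]=\B=\Hc^0\pi_+\B'$, where $\B'$ is formed from $\M'$ and
$f':=f\circ\pi$.
\sk
By regularity [De1], $\M'$ has a lattice $\M'_0$ which is stable under
$\nabla_{\xi}$ for all vector fields $\xi$ logarithmic along $E$. After
twisting by a large multiple of $E$, we may suppose that $\M'_0$ generates
$\M'$ over $\D_{X'}$. Since $X'_0:=f'^{-1}(0)\subset E$, the fields $\xi$ of
(2.1) can be taken logarithmic, and we shrink $X$ around $X_0$ as before.
Then (2.1.1) shows that $\W':=\D_{X'}\M'_0\subset\B'$ is stable under $t$ and
$\theta$.
\sk
Outside $X'_0$, the module $\W'$ contains
$u^{-1}\M'_0=f'^{-1}\theta\M'_0$. There it is stable under $u^{-1}$, hence
under $\nabla_{\eta}=\eta+(\eta f')u^{-1}$ for every vector field $\eta$, and
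so it equals $\B'$. The image $\W$ of $\Hc^0\pi_+\W'\to\B$ therefore
satisfies (2.1.2), and the last paragraph of (2.1) applies unchanged.\qed

\ms\nin
{\bf 4.2.~Proof of Theorem~3.} With (4.1) in place of Proposition~1, the
argument of (3.1) proves Theorem~2 for a single regular holonomic module.
Since $\sigma_c$ is functorial, Theorem~2 follows for a bounded complex by
passing to total complexes. The isomorphism (1.2.1) and theorem (B) hold for
bounded complexes as well [MaMe], [HTT], and $\theta_c$ is killed on all terms
by one polynomial with roots in $\Lambda$. So the argument of (3.2) gives
Theorem~1 in this generality.\qed

\end{document}
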